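\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem*{thm*}{Theorem}

\title[Rigidity of manifolds containing an equator]{A short proof of the
rigidity of manifolds containing an equator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Mazet: if a complete $n$-manifold,
$n\ge3$, has sectional curvature at most $1$ and contains a minimal $2$-sphere
of area $4\pi$ and index at least $n-2$, then its curvature is identically $1$.
The ancient mean curvature flows of the original proof are replaced by the
lifting of short paths through the exponential map. The argument also
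strengthens the upper curvature bound case of a hemisphere theorem of Panov and
Petrunin.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth $2$-sphere with curvature in $[0,1]$, simple closed geodesics have
length at least $2\pi$, and by a theorem of E.~Calabi this value occurs only on
the unit sphere $\S_1^2$ (see \cite{AnHo}). L.~Mazet and H.~Rosenberg
\cite{MaRo} found an analogue for minimal surfaces: a complete $3$-manifold with
sectional curvature $0\le K\le1$ and an embedded minimal sphere of area $4\pi$
is either $\S_1^3$ or a quotient of $\S_1^2\times\R$.

In every dimension $n\ge3$, the bound $K\le1$ forces minimal $2$-spheres to have
area at least $4\pi$. Equality holds for the equatorial spheres of $\S_1^n$,
whose index is $n-2$, and for those of $\S_1^{n-1}\times\R$, whose index is
$n-3$. The main theorem of \cite{Maz} says that the larger index characterizes
constant curvature.

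\begin{thm*}[Mazet]
Let $M$ be a complete Riemannian manifold of dimension $n\ge3$ with $K\le1$. If
some immersed minimal $2$-sphere in $M$ has area $4\pi$ and index at least
$n-2$, then $M$ has $\S_1^n$ as its Riemannian universal cover.
\end{thm*}

Mazet also obtains this conclusion with the following condition in place of the
index bound.

\begin{defn}
A minimal submanifold is \emph{unstable in every parallel direction} if each
nonzero parallel sub-bundle of its normal bundle has a section on which the
second variation of volume is negative.
\end{defn}

The theorem is applied in \cite{Maz} to unstable totally geodesic hypersurfaces
and to the Simon-Smith width, and it has recently served in Z.~Qin's study of
Perelman's width \cite{Qin}. We do not revisit these applications. Our purpose
is to give a short proof of the theorem itself, under either hypothesis.

The original proof, which is the only one we know of, has two parts. First, a
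brief second variation argument determines the curvature of $M$ along the
minimal sphere. This information is then propagated to the whole of $M$. To do
so, Mazet constructs ancient mean curvature flows issuing from the sphere, using
parabolic Schauder estimates that are uniform in time, shows that the evolving
spheres are umbilic, and analyses the focal set of the initial sphere. We keep
the first part, with credit and with a full proof. The whole second part is
replaced by the following statement, where $\S_+^2$ denotes a closed hemisphere
of $\S_1^2$.

\begin{thm*}
Let $M$ be a complete Riemannian manifold of dimension $n\ge3$ with $K\le1$, and
let $f:\S_+^2\to M$ be a totally geodesic isometric immersion. If every
$2$-plane containing a tangent line of the boundary circle has curvature $1$,
then $K\equiv1$ on $M$.
\end{thm*}

The closest earlier result is due to D.~Panov and A.~Petrunin
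\cite[Theorem~1.4]{PaPe}. They reach the same conclusion, for $K\le1$ and also
for $K\ge1$, assuming that the curvature is $1$ on an open neighborhood of
$f(\S_+^2)$. L.~Andersson and R.~Howard \cite[Corollary~5.11]{AnHo} had treated
the neighborhood of an equatorial hypersurface. Here the assumption concerns
only planes along one closed geodesic. Another relative is a theorem of
V.~Toponogov, recalled in \cite[Section~2]{ShSpWi} and applied there to
manifolds with $K\le1$ and injectivity radius $\pi$: a closed geodesic of length
$2\pi$ and index $k-1$ lies in a totally geodesic unit $k$-sphere. Such a
conclusion needs some global assumption (see the end of
Section~\ref{sec:lifting}). We have no bound on the injectivity radius, and the
hemisphere takes its place. None of these results is used below.

The idea of the proof is the following. Take antipodal points $p$ and $q$ on the
boundary circle. Every point near $q$, other than $q$, is reached from $p$ by a
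path of length less than $\pi$, obtained by bending one of the two half circles.
Such paths lift through $\exp_p$. The hemisphere ensures that the two half
circles give compatible lifts, so $\exp_p$ has a continuous right inverse on a
punctured ball around $q$. By connectedness, this forces all geodesics from $p$
to meet at $q$ at time $\pi$, which is possible only in constant curvature. The
lifting of short paths goes back to W.~Klingenberg's estimate of the injectivity
radius \cite{Kli}, where dimension at least $3$ also enters through a
connectedness argument.

Section~\ref{sec:geometry} collects the formulas we need on surfaces. The
hemisphere theorem (Theorem~\ref{thm:hemisphere}) is proved in
Section~\ref{sec:lifting}, and Mazet's theorem (Theorem~\ref{thm:rigidity}) is
deduced from it in Section~\ref{sec:rigidity}.

\section{Geometry of immersed spheres}\label{sec:geometry}

Throughout, $(M,g)$ is smooth, connected, complete and without boundary
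(conventions left implicit in \cite{Maz}). The sign of the curvature tensor is
such that $(R(a,b)a,b)$ is the sectional curvature of the plane with orthonormal
basis $a,b$. For an immersed surface, the area $\boA$, the normal bundle and the
index are those of the source manifold.

Let $S$ be an immersed $2$-sphere with second fundamental form $B$. Write
$\vec H=\frac12\tr B$ and let $\mathring B$ be the traceless part of $B$. By the
Gauss equation, the intrinsic curvature of $S$ is
$K(TS)+\|\vec H\|^2-\frac12\|\mathring B\|^2$. The Gauss-Bonnet formula
therefore gives
\begin{equation}\label{eq:F}
F(S):=\boA(S)+\int_S\|\vec H\|^2-4\pi
=\int_S\Big(1-K(TS)+\frac12\|\mathring B\|^2\Big).
\end{equation}
In particular $F\ge0$ when $K\le1$. This functional is the one used in
\cite{MaRo,Maz}.

The Jacobi operator of a closed minimal surface $\Sigma$ acts on normal fields
by
\[
LV=\Delta^\perp V+\sum_i(R(e_i,V)e_i)^\perp
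+\sum_{i,j}(V,B(e_i,e_j))B(e_i,e_j),
\]
where $e_1,e_2$ is an orthonormal tangent frame. The index of $\Sigma$ is the
number of negative eigenvalues of $-L$, counted with multiplicity. If
$\Sigma_t=\exp(tV)$ has mean curvature vector $\vec H_t$, the classical
variation formulas (see \cite{Sim}) read
\begin{equation}\label{eq:variation}
\boA(\Sigma_t)=\boA(\Sigma)-\frac{t^2}2\int_\Sigma(LV,V)+o(t^2),
\qquad \frac{D}{dt}\vec H_t\Big|_{t=0}=\frac12LV.
\end{equation}

\section{Lifting short paths}\label{sec:lifting}

\subsection{The lifting lemma}

Suppose $K\le1$, fix $p\in M$ and set
\[
\Omega=\{x\in T_pM\mid\|x\|<\pi\}.
\]
By the Rauch comparison theorem, $\exp_p$ is a local diffeomorphism on $\Omega$.
Hence lifts are unique: if two continuous maps from a connected space to
$\Omega$ have the same composition with $\exp_p$ and agree at one point, they
are equal. We recall the standard existence statement.

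\begin{lem}\label{lem:lift}
Every smooth path $c:[0,\pi]\to M$ with $c(0)=p$ and length $\ell(c)<\pi$ has a
unique lift $\tilde c:[0,\pi]\to\Omega$ with $\tilde c(0)=0$. Its endpoint
$\tilde c(\pi)$ is a continuous function of $c$ for the uniform topology.
\end{lem}

\begin{proof}
As long as $\tilde c$ is defined, the Gauss lemma gives
$\|\tilde c(t)\|\le\ell(c)$. So $\tilde c$ stays in a compact subset of
$\Omega$, on which $(d\exp_p)^{-1}$ is bounded. Thus it is Lipschitz and can be
continued up to $t=\pi$. Now divide $[0,\pi]$ into finitely many intervals, on
each of which $\tilde c$ is the composition of $c$ with a local inverse of
$\exp_p$. Consecutive inverses agree near the corresponding point of $c$, so the
same inverses lift all paths from $p$ that are uniformly close to $c$. This
gives the continuity.
\end{proof}

\subsection{Manifolds containing a hemisphere}

Let $\S_+^2=\{x\in\S_1^2\mid x_3\ge0\}$.

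\begin{thm}\label{thm:hemisphere}
Let $M$ be a complete Riemannian manifold of dimension $n\ge3$ with $K\le1$. Let
$f:\S_+^2\to M$ be a totally geodesic isometric immersion and
$\gamma(t)=f(\cos t,\sin t,0)$. If, for all $t$, every $2$-plane containing
$\gamma'(t)$ has curvature $1$, then $K\equiv1$ on $M$.
\end{thm}

\begin{proof}
Put $p=\gamma(0)$, $q=\gamma(\pi)$ and $u=\gamma'(\pi)$; the case $p=q$ is
allowed. The two geodesics $\gamma_\pm(t)=\gamma(\pm t)$, $0\le t\le\pi$, go
from $p$ to $q$ and arrive with velocities $\pm u$.

\smallskip\noindent
\emph{Step 1: short paths from $p$ to the points near $q$.}
For $v\in T_qM$, let $v_\pm(t)$ be the parallel field along $\gamma_\pm$ with
$v_\pm(\pi)=v$. The paths
\[
c_v^\pm(t)=\exp_{\gamma_\pm(t)}\Big(\frac t\pi\,v_\pm(t)\Big),
\qquad 0\le t\le\pi,
\]
join $p$ to $\exp_qv$, and their lengths are smooth functions of $v$ near $0$.
In the variation $s\mapsto c_{sv}^\pm$ the transversal curves are geodesics, so
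the second variation of length has no boundary term. Since the planes containing
$\gamma'$ have curvature $1$, the first and second variation formulas give
\begin{align*}
\ell(c_v^\pm)
&=\pi\pm(v,u)+\frac12\big(\|v\|^2-(v,u)^2\big)
\int_0^\pi\frac{1-t^2}{\pi^2}\,dt+O(\|v\|^3)\\
&=\pi\pm(v,u)+\kappa(v,u)^2-\kappa\|v\|^2+O(\|v\|^3),
\end{align*}
where $\kappa=\frac12(\frac\pi3-\frac1\pi)\in(0,1)$. If $\pm(v,u)\le0$ and
$\|v\|\le1$, then $\pm(v,u)+\kappa(v,u)^2\le0$. Hence, for every sufficiently
small $\eps>0$, we have $\ell(c_v^\pm)<\pi$ on the punctured half-ball
\[
D_\pm=\{v\in T_qM\mid 0<\|v\|\le\eps,\ \pm(v,u)\le0\}.
\]
Fix such an $\eps$, smaller than $1$ and than the injectivity radius at $q$. By
Lemma~\ref{lem:lift}, the endpoints of the lifts of the $c_v^\pm$ define
continuous maps
\[
\psi_\pm:D_\pm\to\Omega\qquad\text{with}\qquad\exp_p\psi_\pm(v)=\exp_qv.
\]

\smallskip\noindent
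\emph{Step 2: the two maps agree on $D_+\cap D_-$.}
Let $\bar p=(1,0,0)$ and $\nu=df_{-\bar p}(0,0,1)$, the inward unit conormal of
the hemisphere at $q$. For $0<s\le\eps$ the vector $s\nu$ lies in $D_+\cap D_-$.
Since $f$ is totally geodesic, $c_{s\nu}^\pm=f\circ\bar c^\pm$, where
\[
\bar c^\pm(t)=\Big(\cos\frac{st}\pi\cos t,\ \pm\cos\frac{st}\pi\sin t,\
\sin\frac{st}\pi\Big).
\]
These two paths lie in $\S_+^2\setminus\{-\bar p\}$ and have the same endpoint,
at distance $\pi-s$ from $\bar p$. On $\S_+^2\setminus\{-\bar p\}$ we have
$f=\exp_p\circ\tilde f$, where $\tilde f=df_{\bar p}\circ\exp_{\bar p}^{-1}$ is
continuous with values in $\Omega$. So the lifts of $c_{s\nu}^\pm$ are
$\tilde f\circ\bar c^\pm$, and
\begin{equation}\label{eq:nu}
\psi_+(s\nu)=\psi_-(s\nu),\qquad\|\psi_\pm(s\nu)\|=\pi-s.
\end{equation}
The set $D_+\cap D_-$ is a punctured ball of dimension $n-1\ge2$, hence
connected. By uniqueness of lifts, $\psi_+=\psi_-$ on it.

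Let $U$ be the open geodesic ball of radius $\eps$ around $q$. Gluing $\psi_+$
and $\psi_-$ and composing with $\exp_q^{-1}$, we obtain a continuous map
\[
\sigma:\overline U\setminus\{q\}\to\Omega\qquad\text{with}\qquad
\exp_p\sigma(y)=y.
\]

\smallskip\noindent
\emph{Step 3: all geodesics from $p$ reach $q$ at time $\pi$.}
By compactness, $r=\max_{\partial U}\|\sigma\|$ is less than $\pi$. The set
\[
A=\{x\in\Omega\mid\|x\|>r,\ \exp_px\ne q\}
\]
is a spherical shell minus a closed discrete subset, so it is connected.
Consider its subset $A'=A\cap\sigma(U\setminus\{q\})$.
\begin{itemize}
\item It is nonempty: by \eqref{eq:nu} it contains $\sigma(\exp_q(s\nu))$ for
small $s>0$.
\item It is open, because $\sigma$ coincides locally with a local inverse of
$\exp_p$.
\item It is closed in $A$. Indeed, if $y_k\in U\setminus\{q\}$ and
$\sigma(y_k)\to x\in A$, then $y_k\to y=\exp_px\in\overline U\setminus\{q\}$.
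Thus $x=\sigma(y)$, and $y\notin\partial U$ since $\|x\|>r$.
\end{itemize}
Therefore $A'=A$ and $\exp_p(A)\subset U$. As $\partial\Omega\subset\overline A$,
we get $\exp_p(\partial\Omega)\subset\overline U$. Since $\eps$ can be taken
arbitrarily small, $\exp_p(\partial\Omega)=\{q\}$.

\smallskip\noindent
\emph{Step 4: the curvature is constant.}
Let $\eta$ be a unit speed geodesic from $p$ and $J$ a normal Jacobi field along
$\eta$ with $J(0)=0$. Step~3 gives $J(\pi)=0$, so integration by parts yields
\[
\int_0^\pi\|J'\|^2=\int_0^\pi(R(\eta',J)\eta',J)\le\int_0^\pi\|J\|^2.
\]
Wirtinger's inequality, applied in a parallel frame, is the reverse inequality,
and its equality case shows that $J(t)$ is $\sin t$ times a parallel field.
Hence $\exp_p^*g=dt^2+\sin^2t\,g_{\S_1^{n-1}}$ in polar coordinates on $\Omega$,
and $K\equiv1$ on $\exp_p(\Omega)$. No geodesic from $p$ minimizes beyond the
conjugate time $\pi$, so $M=\exp_p(\Omega)\cup\{q\}$. By continuity,
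$K\equiv1$ on $M$.
\end{proof}

The curvature assumption along $\gamma$ cannot be omitted, as
$\S_1^2\times\R^{n-2}$ shows. Neither can the assumption $n\ge3$. Take a smooth
convex function $b$ on $[0,\infty)$ with $b=0$ on $[0,\pi/2]$ and $b(\pi)>1$.
Then $dt^2+(\sin t+b(t))^2d\theta^2$ is a complete metric on $\R^2$ with
$K\le1$ that contains a unit hemisphere. Its boundary is a closed geodesic of
length $2\pi$ and index $1$ along which $K=1$.

\section{The rigidity result}\label{sec:rigidity}

We now prove Mazet's theorem in both of its forms.

\begin{thm}\label{thm:rigidity}
Let $M$ be a complete Riemannian manifold of dimension $n\ge3$ with $K\le1$, and
let $\Sigma$ be an immersed minimal $2$-sphere of area $4\pi$ in $M$. Suppose
that $\Sigma$ has index at least $n-2$, or that it is unstable in every parallel
direction. Then the Riemannian universal cover of $M$ is $\S_1^n$.
\end{thm}

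The following lemma and its proof are, up to presentation, the first part of the
argument of \cite{Maz}.

\begin{lem}\label{lem:curvature}
Under these hypotheses, $\Sigma$ is totally geodesic and isometric to $\S_1^2$,
and every $2$-plane containing a tangent line of $\Sigma$ has curvature $1$.
\end{lem}

\begin{proof}
Since $\vec H=0$ and $F(\Sigma)=0$, formula \eqref{eq:F} gives $B=0$ and
$K(T\Sigma)=1$. This proves the first assertion.

Let $V\ne0$ satisfy $LV=-\lambda V$ with $\lambda<0$. By \eqref{eq:F} and
\eqref{eq:variation}, the spheres $\Sigma_t=\exp(tV)$ satisfy
\[
0\le F(\Sigma_t)=\frac{t^2}4\lambda(\lambda+2)\int_\Sigma\|V\|^2+o(t^2),
\]
so $\lambda\le-2$. Integrating $(LV,V)$ by parts and using $B=0$, we get
\[
\int_\Sigma\|\nabla^\perp V\|^2
+\int_\Sigma\sum_{i=1}^2\Big(\|V\|^2-(R(e_i,V)e_i,V)\Big)
=(\lambda+2)\int_\Sigma\|V\|^2\le0.
\]
Every term on the left is nonnegative. Hence $V$ is parallel and
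$(R(e,V)e,V)=\|V\|^2$ for each unit vector $e$ tangent to $\Sigma$.

Let $d$ be the index of $\Sigma$, and let $V_1,\dots,V_d$ be $L^2$-orthonormal
eigensections for the negative eigenvalues of $-L$. Being parallel, they are
pointwise orthogonal and span a parallel sub-bundle $E$ of rank $d$ of the
normal bundle. Its orthogonal complement $E^\perp$ is parallel of rank $n-2-d$.
The second variation is nonnegative on sections of $E^\perp$, as these are
orthogonal to all the $V_j$. So either hypothesis gives $d=n-2$.

Finally, let $e,e'$ be an orthonormal basis of a tangent plane of $\Sigma$. The
quadratic form $w\mapsto\|w\|^2-(R(e,w)e,w)$ on $e^\perp$ is nonnegative and
vanishes on the basis $e',V_1,\dots,V_{n-2}$. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Lemma~\ref{lem:curvature}, any closed hemisphere of $\Sigma$ satisfies the
hypotheses of Theorem~\ref{thm:hemisphere}. So $M$ is complete with $K\equiv1$,
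and its universal cover is $\S_1^n$ by the Killing-Hopf theorem.
\end{proof}

\end{document}
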